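# Overlapping Schwarz Scheme for Linear-Quadratic Programs: Convergence for Every Overlap at a Sharp Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the overlapping Schwarz scheme in time for linear-quadratic optimal control problems (OCPs) with time-varying coefficients. Zhao, Anitescu, and Na proved that it converges linearly once the overlap exceeds a threshold. We show that a threshold is unavoidable for their terminal penalty, and that it disappears when the penalties satisfy a control Lyapunov inequality. The scheme then converges for every overlap, including zero, uniformly in the horizon and the number of subdomains. Its convergence factor is at most $(\alpha+\beta)/(1+\alpha\beta)$, where $\alpha$ and $\beta$ measure the closed-loop decay across a subdomain and across an overlap, and this bound is sharp. The result covers uniform partitions with any overlap, and arbitrary partitions whose overlaps stay within adjacent subdomains. Other decompositions can diverge, and a change in the data exchange restores convergence. Neither controllability nor a coercive running cost is required.

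## 1. Introduction

Long-horizon OCPs are expensive to solve on one processor, which has motivated methods that split the time axis. An overlapping Schwarz method enlarges each subinterval to a window, solves the window problems in parallel, and glues the central pieces together. In discrete time, such methods have been developed for linear and nonlinear problems [2, 3, 4], recently with adaptive overlaps [5]. Their analysis rests on exponential decay of sensitivity (EDS): a wrong boundary value has little effect far from the boundary. This argument gives a contraction only when the overlap is large enough to offset the constant in the EDS estimate.

Zhao, Anitescu, and Na [1] established the continuous-time result. For uniformly controllable, coercive linear-quadratic problems, they bound the uniform error $\omega^{(k)}$ of the $k$-th iterate by

$$\omega^{(k+1)}\le 3c\,e^{-\rho_Z\tau}\,\omega^{(k)},$$

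where $\tau$ is the overlap and $c,\rho_Z$ do not depend on the horizon. Convergence follows for $\tau>\log(3c)/\rho_Z$. Their experiments, however, converge with overlaps as small as 1%.

Convergence without overlap is known for more structured problems. Energy estimates for Robin conditions appear in [7] and, for parabolic control, in [9]. Explicit two-subdomain factors for diagonalizable parabolic problems are computed in [8, 10, 11]. The closest result for many subdomains is that of Lu and Vanzan [12]. They prove a rate independent of the number of subdomains for non-overlapping uniform partitions, when the dynamics are time-invariant, stable, diagonalizable, and fully actuated. Their analysis reduces the problem to scalar modes, which is not possible for general time-varying systems.

In this work, we determine what is true for small overlaps and what the exact rate is. Let $L$ be the length of the shortest subinterval and $\rho$ a decay rate of the optimal closed loop.

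1. For the penalty of [1] and $\tau<L$, the factor $e^{-\rho\tau}$ improves to $e^{-\rho\min\{2\tau,L\}}$ (Theorem 1). This exponent is exact, and the threshold cannot be removed (Theorem 3 and Proposition 2).
2. If the penalties satisfy a Lyapunov inequality and the windows exchange data reciprocally, *the scheme converges for every overlap*, with factor at most $(\alpha+\beta)/(1+\alpha\beta)<1$ (Theorem 2). Under the assumptions of [1], it suffices to multiply their penalty by a large constant, provided $L$ is at least the controllability time (Corollary 1).
3. This factor is sharp for every overlap and subinterval length (Theorem 3).
4. Without reciprocity, the scheme can diverge however large the penalty is (Proposition 3). Reading data from the adjacent windows gives convergence for every partition and every common overlap (Corollary 2).

The key step is an exact reformulation. In coordinates that follow the optimal closed loop, the iteration is a three-term recurrence with symmetric matrix coefficients. We estimate it by an energy argument of the type used for successive over-relaxation [14].

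Several ingredients come from earlier work. The condition on the penalties is the terminal-cost condition of model predictive control [13]. Large penalties were used in [3] to convexify subproblems. EDS under stabilizability and detectability is developed in [6], and exact Schwarz factors for scalar constant-coefficient equations are surveyed in [15]. To our knowledge, the recurrence and the sharp matrix-valued bound are new.

### 1.1. Organization

Section 2 states the problem, and Section 3 describes the scheme. Section 4 proves the EDS estimate and treats general penalties. Section 5 proves the main theorem, Section 6 shows that it is sharp, and Section 7 concludes. Three proofs are placed in the appendices.

### 1.2. Notation

We write $\|\cdot\|$ for the Euclidean and operator norms, $\preceq$ for the semidefinite order, and $|z|_Y^2=z^\top Yz$. The letter $C$ denotes a constant depending only on the parameters $\gamma_R,\lambda_B,\lambda_H,c_S,c_Z,\rho,\bar\mu$ introduced below, and on $\gamma$ or $\delta$ where these occur. In particular, $C$ is independent of the horizon, the partition, and the overlap.

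## 2. Problem formulation

With $g=x^\top Qx+2u^\top Hx+u^\top Ru$ and time-dependent coefficients, consider

$$\min_{x,u}\ \frac12\int_0^T g\,dt+\frac12x(T)^\top Q_Tx(T)\quad\text{s.t.}\quad \dot x=Ax+Bu,\quad x(0)=x_0. \tag{1}$$

**Assumption 1.** The coefficients are continuous, and $Q,R,Q_T$ are symmetric. Moreover, $R\succeq\gamma_RI\succ0$, $\|B\|\le\lambda_B$, and $\|H\|\le\lambda_H$ on $[0,T]$.

Put $\tilde A=A-BR^{-1}H$, $G=BR^{-1}B^\top$, and $K=Q-H^\top R^{-1}H$. The optimality system is

$$\dot x=\tilde Ax-G\lambda,\qquad \dot\lambda=-Kx-\tilde A^\top\lambda,\qquad u=-R^{-1}(Hx+B^\top\lambda), \tag{2}$$

with $x(0)=x_0$ and $\lambda(T)=Q_Tx(T)$. The Riccati equation is

$$-\dot S=\tilde A^\top S+S\tilde A-SGS+K,\qquad S(T)=Q_T. \tag{3}$$

Let $\Phi(t,s)$ be the evolution operator of the closed-loop matrix $Z=\tilde A-GS$.

**Assumption 2.** Equation (3) has a solution on $[0,T]$ with $\|S\|\le c_S$. For some $\rho>0$, we have $\|\Phi(t,s)\|\le c_Ze^{-\rho(t-s)}$ whenever $s\le t$.

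By *the assumptions of* [1] we mean the following stronger conditions: all coefficients are bounded, $R\succeq\gamma_RI$, $K\succeq\gamma_QI\succ0$, $Q_T\succeq\gamma_QI$, and $(A,B)$ is uniformly completely controllable in time $\sigma$. They imply Assumption 2 with $\rho=\rho_Z$ and constants independent of $T$ [1, §4]. A classical argument shows that less is needed.

**Lemma 1.** *Let Assumption 1 hold, with $K\succeq0$, $Q_T\succeq0$, and $K,R,Q_T$ bounded. Suppose there are bounded continuous $F_1,F_2$ such that the evolution operators of $\tilde A+BF_1$ and $\tilde A+F_2K^{1/2}$ are bounded by $c\,e^{-\rho_0(t-s)}$, with $\rho_0>0$. Then Assumption 2 holds with constants depending only on these bounds.*

*Proof.* See Appendix A. ∎

For any trajectory, set $w=u+R^{-1}(H+B^\top S)x$, so that $\dot x=Zx+Bw$. Differentiating $x^\top Sx$ gives, for every symmetric $M$,

$$\int_s^t g+|x(t)|_M^2=|x(s)|^2_{S(s)}+\int_s^t|w|_R^2+|x(t)|^2_{M-S(t)}. \tag{4}$$

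Hence (1) has a unique solution $(x^*,u^*,\lambda^*)$. We also use the closed-loop Gramian

$$W(s,t)=\int_s^t\Phi(t,t')G(t')\Phi(t,t')^\top dt'\preceq c_WI,\qquad c_W=\frac{c_Z^2\lambda_B^2}{2\rho\gamma_R}.$$

## 3. Overlapping Schwarz Decomposition with Lyapunov Penalties

Let $0=t_0<\dots<t_m=T$. We call $[t_{j-1},t_j]$ the $j$-th *core* and let $L$ be the shortest core length. Each core lies in a *window* $[a_j,b_j]\subseteq[0,T]$. A *common overlap* $\tau\ge0$ means that

$$a_j=\max\{t_{j-1}-\tau,0\},\qquad b_j=\min\{t_j+\tau,T\}.$$

Each window carries a symmetric penalty $M_j$ with $\|M_j\|\le\bar\mu$, where $M_j=Q_T$ if $b_j=T$. Put $N_j=M_j-S(b_j)$ and $\nu=\bar\mu+c_S$, so that $\|N_j\|\le\nu$.

**Definition 1.** Given $p_j$ and $h_j$, subproblem $j$ minimizes

$$\frac12\int_{a_j}^{b_j}g\,dt+\frac12|x(b_j)|^2_{M_j}+h_j^\top x(b_j)$$

subject to the dynamics and $x(a_j)=p_j$. Its optimality system is (2) with $x(a_j)=p_j$ and $\lambda(b_j)-M_jx(b_j)=h_j$.

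**Algorithm 1.** Start from a piecewise continuous guess $(x^{(0)},u^{(0)},\lambda^{(0)})$. For $k=0,1,\dots$:

1. Set $p_j=x^{(k)}(a_j-)$, or $p_j=x_0$ if $a_j=0$.
2. Set $h_j=(\lambda^{(k)}-M_jx^{(k)})(b_j+)$, or $h_j=0$ if $b_j=T$.
3. Solve all subproblems in parallel.
4. Define iterate $k+1$ on each core as the solution of the corresponding subproblem.

For $M_j=Q(b_j)$, this is the algorithm of [1], with two conventions. One-sided limits are used when a window ends exactly at a knot, which makes $\tau=0$ meaningful. Also, every window reaching $T$ uses the true terminal cost. We measure the error by

$$\omega^{(k)}=\sup_{t\in[0,T]}\big(\|x^{(k)}-x^*\|+\|u^{(k)}-u^*\|+\|\lambda^{(k)}-\lambda^*\|\big)(t).$$

The *convergence factor* is the supremum of $\limsup_k(\omega^{(k)})^{1/k}$ over initial guesses.

If $a_j>0$, window $j$ reads its left datum from the window $\ell(j)<j$ defined by $a_j\in(t_{\ell(j)-1},t_{\ell(j)}]$. If $b_j<T$, it reads its right datum from the window $r(j)>j$ defined by $b_j\in[t_{r(j)-1},t_{r(j)})$.

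**Definition 2 (Reciprocity).** The decomposition is *reciprocal* if $\ell(r(j))=j$ whenever $b_j<T$, and $r(\ell(j))=j$ whenever $a_j>0$.

A common overlap $0\le\tau<L$ is reciprocal on every partition, with $r(j)=j+1$. On a uniform partition, every common overlap is reciprocal, with $r(j)=j+n$, $\ell(j)=j-n$, and $n=\lfloor\tau/L\rfloor+1$. We write

$$d_1=\min_{j:\ b_{r(j)}<T}(b_{r(j)}-b_j),\qquad d_2=\min_{j:\ b_j<T}(b_j-a_{r(j)}),$$

with $\min\emptyset=\infty$. In the first example, $d_1\ge L$ and $d_2\ge2\tau$. In the second, $d_1\ge nL$ and $d_2\ge2\tau-(n-1)L\ge\tau$.

**Definition 3 (Dominating penalties).** The penalties are *$\delta$-dominating*, for $\delta>0$, if the following holds whenever $b_j<T$ and $i=r(j)$. For every $z$, some trajectory with $x(b_j)=z$ satisfies

$$\int_{b_j}^{b_i}g\,dt+|x(b_i)|^2_{M_i}\le|z|^2_{M_j}-\delta\|z\|^2. \tag{5}$$

Each inequality involves only two penalties and the data between them. The next result gives three ways to satisfy (5). In each, $M_j$ is specified only for $b_j<T$.

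**Proposition 1.** *Let Assumptions 1 and 2 hold.*

*(a) Under the assumptions of [1], there is $\mu_0$, depending only on their constants, with the following property. If $d_1\ge\sigma$, any penalties $M_j\succeq(\mu_0+\delta)I$ are $\delta$-dominating.*

*(b) The penalties $M_j=\mu I$, $\mu>0$, are $\delta$-dominating if $\delta=\mu(1-c_Z^2e^{-2\rho d_1})-2c_S$ is positive.*

*(c) Suppose a symmetric $C^1$ function $M$ satisfies, for some $\epsilon>0$,*

$$\dot M+\tilde A^\top M+M\tilde A-MGM+K\preceq-\epsilon I,\qquad M(T)\succeq Q_T+\epsilon I.$$

*Let $\lambda_M>0$ bound $\|\tilde A-GM\|$. Then the penalties $M_j=M(b_j)$ are $\delta$-dominating with $\delta=\epsilon\min\{1,(1-e^{-2\lambda_Md_1})/(2\lambda_M)\}$. Such an $M$ always exists with $\epsilon=1$ and $\|M\|\le c_S+c_Z^2(1+1/(2\rho))$.*

*Proof.* See Appendix B. ∎

## 4. Exponential Decay of Sensitivity at the Closed-Loop Rate

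Let $(x,\lambda)$ solve (2) and put $v=\lambda-Sx$. By (3), $\dot v=-Z^\top v$ and $\dot x=Zx-Gv$. Thus, for $s\le t$,

$$v(s)=\Phi(t,s)^\top v(t),\qquad x(t)=\Phi(t,s)x(s)-W(s,t)v(t). \tag{6}$$

We use the full-horizon matrix $S$ on every window, so that all subproblems share the exponent $\rho$.

**Lemma 2 (EDS).** *Let Assumptions 1 and 2 hold. Let $M$ be symmetric with $\|M\|\le\bar\mu$, and put $N=M-S(b)$. Suppose that either (i) $N\succeq0$, or (ii) $K\succeq0$ and $M\succeq\gamma I\succ0$. Then (2) has a unique solution on $[a,b]$ with $x(a)=p$ and $\lambda(b)-Mx(b)=h$, and*

$$\|x(t)\|+\|u(t)\|+\|\lambda(t)\|\le C\big(e^{-\rho(t-a)}\|p\|+e^{-\rho(b-t)}\|h\|\big).$$

*Proof.* Write $W=W(a,b)$. By (6), a solution with $x(a)=p$ is determined by $v(b)$, and the right boundary condition reads

$$(I+NW)v(b)=h+N\Phi(b,a)p. \tag{7}$$

In case (i),

$$(I+NW)^{-1}=I-N^{1/2}(I+N^{1/2}WN^{1/2})^{-1}N^{1/2}W,$$

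which has norm at most $1+\nu c_W$.

In case (ii), take $p=0$, any $v(b)$, and $h=(I+NW)v(b)$. Since $\frac{d}{dt}x^\top\lambda=-|x|_K^2-|\lambda|_G^2\le0$, we have

$$0\ge x(b)^\top\lambda(b)\ge\gamma\|x(b)\|^2-\|h\|\,\|x(b)\|.$$

Hence $\|v(b)\|=\|h+Nx(b)\|\le(1+\nu/\gamma)\|h\|$, and $\|(I+NW)^{-1}\|\le1+\nu/\gamma$.

In both cases, (7) gives $\|v(b)\|\le C(\|h\|+e^{-\rho(b-a)}\|p\|)$. Substituting into (6) bounds $v$ and $x$, and hence $\lambda$ and $u$. ∎

In either case the subproblem is strictly convex in the control (use (4) in case (i)), so this solution is its minimizer. By linearity, the errors follow Algorithm 1 with $x_0=0$. From now on, $(x_j^k,\lambda_j^k)$ denotes the *error* of subproblem $j$ at iteration $k\ge1$, and $v_j^k=\lambda_j^k-Sx_j^k$.

**Theorem 1 (General penalties).** *Let Assumptions 1 and 2 hold, with $K\succeq0$ and $M_j\succeq\gamma I\succ0$ whenever $b_j<T$. Take any partition and a common overlap $\tau$. Put $\Delta=\min\{2\tau,L\}$ if $\tau<L$, and $\Delta=\tau$ otherwise. Then*

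$$\omega^{(k)}\le Ce^{-\rho\tau}\big(Ce^{-\rho\Delta}\big)^{k-1}\omega^{(0)},\qquad k\ge1.$$

*Proof.* Let $\varepsilon_k$ be the largest error in the data $p_j,h_j$ used for iterate $k$, so that $\varepsilon_1\le C\omega^{(0)}$. Endpoints at $0$ and $T$ carry no error. Every other endpoint is at distance at least $\tau$ from the core of its window. Lemma 2 therefore gives $\omega^{(k)}\le Ce^{-\rho\tau}\varepsilon_k$ and $\varepsilon_{k+1}\le Ce^{-\rho\tau}\varepsilon_k$.

If $\tau<L$, window $j$ is read only at $t_{j-1}+\tau$ and $t_j-\tau$. These points are at distance $2\tau$ or $t_j-t_{j-1}$ from the endpoints $t_{j-1}-\tau$ and $t_j+\tau$. Hence $\varepsilon_{k+1}\le Ce^{-\rho\Delta}\varepsilon_k$. ∎

Theorem 1 applies to the algorithm of [1] with $\gamma=\gamma_Q$, and doubles its exponent when $2\tau\le L$. It still requires $Ce^{-\rho\Delta}<1$. The next section removes that requirement.

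## 5. Convergence for Every Overlap

Throughout this section, Assumptions 1 and 2 hold and the penalties are $\delta$-dominating. The decomposition is reciprocal, except in Corollary 2. By (4), inequality (5) is equivalent to

$$\int_{b_j}^{b_i}|w|_R^2\,dt+|x(b_i)|^2_{N_i}\le|z|^2_{N_j}-\delta\|z\|^2,\qquad i=r(j). \tag{8}$$

Since $N_i=0$ when $b_i=T$, induction from the right gives $N_j\succeq\delta I$ whenever $b_j<T$. So Lemma 2(i) applies to every window. For $b_j<T$, define

$$\Sigma_j=W(0,b_j)+N_j^{-1},\qquad\text{so that}\qquad \nu^{-1}I\preceq\Sigma_j\preceq(c_W+\delta^{-1})I. \tag{9}$$

Let $\alpha,\beta\ge0$ be the smallest numbers such that, with $i=r(j)$,

$$\begin{aligned}\Phi(b_i,b_j)\,\Sigma_j\,\Phi(b_i,b_j)^\top&\preceq\alpha^2\Sigma_i&&\text{whenever } b_i<T,\\ \Phi(b_j,a_i)\,W(0,a_i)\,\Phi(b_j,a_i)^\top&\preceq\beta^2\Sigma_j&&\text{whenever } b_j<T.\end{aligned} \tag{10}$$

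Finally, put

$$\kappa_*=\frac{\alpha+\beta}{1+\alpha\beta}.$$

**Lemma 3.** *We have $\alpha\le Ce^{-\rho d_1}$ and $\beta\le Ce^{-\rho d_2}$. Moreover,*

$$\alpha^{-2}\ge1+\frac{\delta}{\nu(1+\nu c_W)},\qquad \beta^2\le\frac{\nu c_W}{1+\nu c_W}.$$

*Proof.* The first two bounds follow from (9) and Assumption 2.

Since $W(0,b_j)\preceq\nu c_WN_j^{-1}$, we have

$$N_j^{-1}\succeq(1+\nu c_W)^{-1}\Sigma_j. \tag{11}$$

The left side of the second inequality in (10) is at most $W(0,b_j)=\Sigma_j-N_j^{-1}$. Together with (11), this gives the bound on $\beta$.

Now let $b_i<T$ and $\Phi=\Phi(b_i,b_j)$. By (7) with $h=0$, the left side of (8) is minimized when $v(b_i)=(N_i^{-1}+W(b_j,b_i))^{-1}\Phi z$ and $w=-R^{-1}B^\top v$. The minimum equals $|z|_{N'}^2$, where

$$N'=\Phi^\top\big(N_i^{-1}+W(b_j,b_i)\big)^{-1}\Phi\succ0.$$

Thus $N'\preceq N_j-\delta I\preceq(1-\delta/\nu)N_j$, and so $N'^{-1}\succeq(1+\delta/\nu)N_j^{-1}$. Using $W(0,b_i)=\Phi W(0,b_j)\Phi^\top+W(b_j,b_i)$, we obtain

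$$\Phi^{-1}\Sigma_i\Phi^{-\top}=W(0,b_j)+N'^{-1}\succeq\Sigma_j+\frac\delta\nu N_j^{-1}.$$

Inequality (11) now gives the bound on $\alpha$. ∎

Because $1-\kappa_*=(1-\alpha)(1-\beta)/(1+\alpha\beta)$, Lemma 3 shows that $\kappa_*\le\kappa_0$ for some $\kappa_0<1$ depending only on $c_W,\nu,\delta$. Note also that $\kappa_*\ge\alpha$.

By reciprocity, the windows split into chains $j,r(j),r(r(j)),\dots$ that exchange no data with one another. Fix one chain and renumber it $1,\dots,J$. Then $a_1=0$, $b_J=T$, and $a_j<a_{j+1}\le b_j<b_{j+1}$.

Put $\Psi(t)=\Phi(0,t)$ and $\Gamma(t)=\int_0^t\Psi G\Psi^\top=\Psi(t)W(0,t)\Psi(t)^\top$. By (6), there are constant vectors $c_j^k,\eta_j^k$ with

$$v_j^k(t)=\Psi(t)^\top\eta_j^k,\qquad \Psi(t)x_j^k(t)=c_j^k-\Gamma(t)\eta_j^k.$$

Define $X_j=\Gamma(a_j)$, $Y_0=0$, and $Y_j=\Psi(b_j)\Sigma_j\Psi(b_j)^\top$ for $1\le j<J$. Since $\Gamma$ is nondecreasing, (10) gives

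$$0=X_1\preceq X_j\preceq X_{j+1}\preceq\beta^2Y_j,\qquad Y_{j-1}\preceq\alpha^2Y_j,\qquad 1\le j<J. \tag{12}$$

We write $\eta=(\eta_1,\dots,\eta_{J-1})$ and set $\eta_0=\eta_J=0$. Let $\Lambda$ and $D$ be block diagonal, and let $E$ be symmetric block tridiagonal with zero diagonal blocks, where

$$\Lambda_{jj}=Y_j-X_j\succ0,\qquad D_{jj}=Y_{j-1}-X_{j+1},\qquad E_{j,j+1}=Y_j-X_{j+1}.$$

**Lemma 4 (Symmetric recurrence).** *For $k\ge2$,*

$$\Lambda\eta^{k+1}-E\eta^k+D\eta^{k-1}=0. \tag{13}$$

*Conversely, every solution of (13) arises from some initial guess.*

*Proof.* For any solution of (2) with coordinates $(c,\eta)$, we have

$$\Psi(a_j)x(a_j)=c-X_j\eta,\qquad -\Psi(b_j)N_j^{-1}(\lambda-M_jx)(b_j)=c-Y_j\eta.$$

The boundary conditions at $0$ and $T$ give $c_1^k=0$ and $\eta_J^k=0$. With $c_0^k=0$, the updates for $k\ge1$ are therefore

$$\begin{aligned}c_j^{k+1}-X_j\eta_j^{k+1}&=c_{j-1}^k-X_j\eta_{j-1}^k,&&1\le j\le J,\\ c_j^{k+1}-Y_j\eta_j^{k+1}&=c_{j+1}^k-Y_j\eta_{j+1}^k,&&1\le j<J.\end{aligned} \tag{14}$$

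Subtracting the two lines gives

$$(Y_j-X_j)\eta_j^{k+1}=c_{j-1}^k-c_{j+1}^k-X_j\eta_{j-1}^k+Y_j\eta_{j+1}^k. \tag{15}$$

For $k\ge2$, apply (14) at the previous step to the neighbors $j\pm1$:

$$c_{j-1}^k=c_j^{k-1}+Y_{j-1}(\eta_{j-1}^k-\eta_j^{k-1}),\qquad c_{j+1}^k=c_j^{k-1}+X_{j+1}(\eta_{j+1}^k-\eta_j^{k-1}).$$

The first identity also holds for $j=1$, where both sides vanish. On substitution into (15), the terms $c_j^{k-1}$ cancel and (13) remains.

Conversely, given $\eta^1$ and $\eta^2$, equation (15) with $k=1$ determines $c_2^1,\dots,c_J^1$ successively. The boundary data of these local solutions can be prescribed by the initial guess. ∎

**Lemma 5 (Energy decay).** *Let $\|\eta\|_Y^2=\sum_{j=1}^{J-1}|\eta_j|^2_{Y_j}$. For $\kappa\in(\kappa_*,1]$, every solution of (13) satisfies*

$$\|\eta^k\|_Y\le\frac{2\kappa^{k-2}}{\kappa-\kappa_*}\big(\|\eta^1\|_Y^2+\|\eta^2\|_Y^2\big)^{1/2},\qquad k\ge1.$$

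*Proof.* Let $\mathcal Q_\kappa(\eta)=\eta^\top(\kappa^2\Lambda-\kappa E+D)\eta$. Shifting indices and using $X_1=Y_0=0$ and $\eta_J=0$, we obtain

$$\mathcal Q_\kappa(\eta)=\sum_{j=1}^{J-1}\Big(|\kappa\eta_j-\eta_{j+1}|^2_{Y_j}-|\eta_j-\kappa\eta_{j+1}|^2_{X_{j+1}}\Big). \tag{16}$$

Let $(U\eta)_j=\eta_{j+1}$. Suppose $\|\eta\|_Y=1$ and put $\theta=\|U\eta\|_Y$. By (12), $\theta\le\alpha$. Using (12) again, followed by the Cauchy–Schwarz inequality,

$$\begin{aligned}\mathcal Q_{\pm\kappa}(\eta)&\ge\|\kappa\eta\mp U\eta\|_Y^2-\beta^2\|\eta\mp\kappa U\eta\|_Y^2\\&=\kappa^2-\beta^2\mp2\kappa(1-\beta^2)\langle\eta,U\eta\rangle_Y+(1-\beta^2\kappa^2)\theta^2\\&\ge(\kappa-\theta)^2-\beta^2(1-\kappa\theta)^2.\end{aligned}$$

The last expression is the product of the two factors $\kappa-\theta\pm\beta(1-\kappa\theta)$. The smaller factor decreases in $\theta$ and equals $(1+\alpha\beta)(\kappa-\kappa_*)$ at $\theta=\alpha$. Dropping the negative terms in (16) gives an upper bound. Altogether,

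$$(\kappa-\kappa_*)^2\|\eta\|_Y^2\le\mathcal Q_{\pm\kappa}(\eta)\le4\|\eta\|_Y^2. \tag{17}$$

Now set $\zeta^k=\kappa^{-k}\eta^k$, so that $\kappa E\zeta^k=\kappa^2\Lambda\zeta^{k+1}+D\zeta^{k-1}$. Define

$$\begin{aligned}\mathcal E_k&=\mathcal Q_\kappa(\zeta^{k+1}+\zeta^k)+\mathcal Q_{-\kappa}(\zeta^{k+1}-\zeta^k)\\&=2|\zeta^{k+1}|^2_{\kappa^2\Lambda+D}+2|\zeta^k|^2_{\kappa^2\Lambda+D}-4\kappa(\zeta^{k+1})^\top E\zeta^k.\end{aligned}$$

By symmetry of $\Lambda$, $D$, and $E$,

$$\begin{aligned}\mathcal E_k-\mathcal E_{k-1}&=2(\zeta^{k+1}-\zeta^{k-1})^\top\big[(\kappa^2\Lambda+D)(\zeta^{k+1}+\zeta^{k-1})-2\kappa E\zeta^k\big]\\&=-2|\zeta^{k+1}-\zeta^{k-1}|^2_{\kappa^2\Lambda-D}.\end{aligned}$$

The $j$-th block of $\kappa^2\Lambda-D$ is $(\kappa^2Y_j-Y_{j-1})+(X_{j+1}-\kappa^2X_j)$. It is positive semidefinite by (12), since $\alpha\le\kappa\le1$. Hence $\mathcal E_k\le\mathcal E_1$. By (17) and the parallelogram law,

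$$2(\kappa-\kappa_*)^2\|\zeta^k\|_Y^2\le\mathcal E_k\le\mathcal E_1\le8\big(\|\zeta^1\|_Y^2+\|\zeta^2\|_Y^2\big),$$

which proves the lemma. ∎

We can now prove the main result.

**Theorem 2 (Linear convergence without an overlap threshold).** *Let Assumptions 1 and 2 hold, let the decomposition be reciprocal, and let the penalties be $\delta$-dominating. Then, for every initial guess, every $\kappa\in(\kappa_*,1]$, and every $k\ge1$,*

$$\omega^{(k)}\le\frac{C\,k^{3/2}}{\kappa-\kappa_*}\,\kappa^{k-5}\,\omega^{(0)}. \tag{18}$$

*In particular, the convergence factor is at most*

$$\kappa_*=\frac{\alpha+\beta}{1+\alpha\beta}\le\min\big\{\kappa_0,\ C(e^{-\rho d_1}+e^{-\rho d_2})\big\},$$

*where $\kappa_0<1$ and $C$ do not depend on $T$, $m$, or the overlaps.*

*Proof.* The bounds on $\kappa_*$ follow from Lemma 3. We prove (18) on each chain.

*Step 1: the error in $v$.* We have $|\eta_j^k|_{Y_j}=|v_j^k(b_j)|_{\Sigma_j}$. By (9) and two applications of Lemma 2, this is at most $C\omega^{(0)}$ for $k=1,2$.

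By (13), $\eta_j^k$ depends only on the entries $\eta_i^1,\eta_i^2$ with $|i-j|<k$. Set all other initial entries to zero and apply Lemma 5. Fewer than $2k$ indices remain, so (6) and (9) give

$$\sup_{t\in[a_j,b_j]}\|v_j^k(t)\|\le\frac{C\sqrt k}{\kappa-\kappa_*}\,\kappa^{k-2}\,\omega^{(0)}. \tag{19}$$

This also holds for $j=J$, where $v_J^k=0$.

*Step 2: the error in $x$.* Let $t$ lie in the core of window $j$, and put $i_*=\min\{j,k\}$. Apply (6) repeatedly, using $x_j^k(a_j)=x_{j-1}^{k-1}(a_j)$:

$$\begin{aligned}x_j^k(t)={}&\Phi(t,a_{j-i_*+1})\,x_{j-i_*+1}^{k-i_*+1}(a_{j-i_*+1})-W(a_j,t)v_j^k(t)\\&-\sum_{i=1}^{i_*-1}\Phi(t,a_{j-i+1})\,W(a_{j-i},a_{j-i+1})\,v_{j-i}^{k-i}(a_{j-i+1}).\end{aligned} \tag{20}$$

We claim that

$$\|\Phi(t,a_{j-i})\|\le C\kappa^{i-2},\qquad 0\le i<j. \tag{21}$$

For $i<2$, this follows from Assumption 2. For $i\ge2$, the point $b_{j-2}$ lies in the core of window $j-1$, so $a_{j-i}\le b_{j-i}\le b_{j-2}\le t$. By (9) and (10), $\|\Phi(b_{j-2},b_{j-i})\|\le C\alpha^{i-2}$. The propagators from $a_{j-i}$ to $b_{j-i}$ and from $b_{j-2}$ to $t$ have norm at most $c_Z$. This proves (21).

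The first term in (20) vanishes if $i_*=j$. Otherwise $i_*=k$, and its norm is at most $C\kappa^{k-3}\omega^{(0)}$. There are at most $k$ other terms. By (19) and (21), each has norm at most $C\sqrt k\,\kappa^{k-5}\omega^{(0)}/(\kappa-\kappa_*)$. Finally, $\lambda=Sx+v$ and (2) bound the adjoint and control errors. ∎

Combining Theorem 2 with Proposition 1(a) and $Q\succeq\gamma_QI$ gives the direct comparison with [1].

**Corollary 1.** *Under the assumptions of [1], let $L\ge\sigma$ and $M_j=\mu Q(b_j)$ for $b_j<T$, with a fixed $\mu\ge(\mu_0+1)/\gamma_Q$. Then Algorithm 1 converges for every $\tau\ge0$ on a uniform partition, and for every $0\le\tau<L$ on any partition. Its convergence factor is at most $\min\{\kappa_0,Ce^{-\rho\Delta}\}$, where $\Delta$ is as in Theorem 1 and $\kappa_0<1$ is independent of $T$, $m$, and $\tau$.*

For the remaining decompositions, we use the exchange rule of Lions' parallel Schwarz method [16].

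**Corollary 2 (Every partition and every overlap).** *Let Assumptions 1 and 2 hold. Take any partition and any common overlap $\tau\ge0$. After the first iteration, read $p_j$ from the local solution on window $j-1$ and $h_j$ from the local solution on window $j+1$. If the penalties are $\delta$-dominating with $r(j)=j+1$, then (18) holds for every $\kappa\in(\max\{\kappa_*,e^{-\rho L}\},1]$.*

*Proof.* Let $J$ be the first index with $b_J=T$. Lemma 3 and relations (12)–(14) hold for the windows $1,\dots,J$. Indeed, their proofs use only the exchange rule, monotonicity of the endpoints, and $a_{j+1}\le b_j$. If $a_j=0$, the first line of (14) is trivial. Since $v_j^k=0$ for $j\ge J$, estimate (19) holds on all windows.

In (20), stop the recursion upon reaching a window that starts at $0$. For the indices that occur, $t-a_{j-i}\ge(i-1)L$. Thus (21) follows from Assumption 2 and $\kappa\ge e^{-\rho L}$. The rest of the proof is unchanged. ∎

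## 6. Sharpness and Examples

We now show that (a) the factor $\kappa_*$ is optimal, (b) the penalty of [1] needs a threshold, and (c) reciprocity cannot be dropped from Theorem 2. We then revisit the experiment of [1].

**(a) The rate is sharp.** Consider $\dot x=u$, $g=\rho^2x^2+u^2$, and $Q_T=\rho$, with $M_j=\mu>\rho$ for $b_j<T$. Use $m$ cores of length $L$ and any common overlap $\tau\ge0$. With $n=\lfloor\tau/L\rfloor+1$, put

$$\alpha_\infty=e^{-\rho nL},\qquad \beta_\infty=\sqrt{\frac{\mu-\rho}{\mu+\rho}}\;e^{-\rho(2\tau-(n-1)L)},\qquad \kappa_\infty=\frac{\alpha_\infty+\beta_\infty}{1+\alpha_\infty\beta_\infty}.$$

**Theorem 3.** *These penalties are dominating. As $m\to\infty$, both the bound $\kappa_*$ and the true convergence factor tend to $\kappa_\infty$.*

*Proof.* Here $S\equiv\rho$ and $Z\equiv-\rho$. The choice $w=0$ gives (8) with $\delta=(\mu-\rho)(1-e^{-2\rho L})$. Along each chain,

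$$X_j=\frac{e^{2\rho a_j}-1}{2\rho},\qquad Y_j=\frac1{2\rho}\Big(\frac{\mu+\rho}{\mu-\rho}e^{2\rho b_j}-1\Big).$$

Thus $\alpha_j=(Y_j/Y_{j+1})^{1/2}\le\alpha_\infty$ and $\beta_j=(X_{j+1}/Y_j)^{1/2}\le\beta_\infty$, and both ratios tend to these bounds as $j\to\infty$. Hence $\kappa_*\le\kappa_\infty$ and $\kappa_*\to\kappa_\infty$.

Fix $\kappa\in(\alpha_\infty,\kappa_\infty)$, and take $\eta_j=Y_j^{-1/2}$ on the chain containing the first window. The last term of (16) is at most $1$. Every other term equals $(\kappa-\alpha_j)^2-\beta_j^2(1-\kappa\alpha_j)^2$, which tends to a negative limit. So $\mathcal Q_\kappa(\eta)<0$ for large $m$.

By (17), $\mathcal Q_1$ is positive definite. Therefore $\kappa'^2\Lambda-\kappa'E+D$ has a kernel vector $\hat\eta\neq0$ for some $\kappa'\in(\kappa,1)$. The sequence $\eta^k=\kappa'^k\hat\eta$ solves (13), and by Lemma 4 it arises from an initial guess. For large $m$, the convergence factor thus lies in $(\kappa,\kappa_*]$. Let $\kappa\uparrow\kappa_\infty$. ∎

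If $\rho>1$, the choice $\mu=\rho^2$ is exactly the penalty of [1]. Hence the exponent $\rho\min\{2\tau,L\}$ in Theorem 1 cannot be increased.

**(b) The penalty $Q$ needs a threshold.**

**Proposition 2.** *For every $\tau_0$, there is a scalar problem satisfying the assumptions of [1] on which Algorithm 1, with $m=2$ and $M_1=Q$, diverges for every $\tau\in[0,\tau_0]$.*

*Proof.* Take $\dot x=x+u$ and $g=qx^2+u^2$ with $0<q<1$. Let $\rho=\sqrt{1+q}$, $Q_T=1+\rho$, and $T=2t_1$. Then $S\equiv1+\rho$, $Z\equiv-\rho$, and $N_1=q-1-\rho<0$.

The subproblems are well posed by Lemma 2. The derivation of (14) needs only that $N_1$ be invertible, and it gives $\eta_1^{k+2}=(X_2/Y_1)\eta_1^k$. Here

$$\frac{X_2}{Y_1}=-\frac{e^{2\rho(t_1-\tau)}-1}{\chi^{-1}e^{2\rho(t_1+\tau)}+1},\qquad \chi=\frac{\rho+1-q}{\rho-1+q}.$$

The modulus of this ratio decreases in $\tau$ and tends to $\chi e^{-4\rho\tau}$ as $t_1\to\infty$. Since $\chi\to\infty$ as $q\to0$, we can choose $q$, and then $t_1$, so that it exceeds $1$ at $\tau=\tau_0$. ∎

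**(c) Reciprocity cannot be dropped.**

**Proposition 3.** *There are a problem with two states, satisfying the assumptions of [1], and a partition into four cores with a common overlap, with the following property. For all large $\mu$, the penalties $M_j=\mu I$ are dominating, yet Algorithm 1 diverges for some initial guess.*

*Proof.* See Appendix C. ∎

**The experiment of [1].** There $A=\mathrm{diag}(-1,-4)$, $B=\mathrm{diag}(1,\tfrac14)$, $Q=R=I$, $T=5$, and $m=3$. The quadratic part of the terminal cost is given by $|x|^2_{Q_T}=100(x_1+2x_2)^2$; its linear part does not affect the errors. Assumption 2 holds by Lemma 1. Let $\tau\le1/2$, which covers the tested overlaps from 1% to 30%.

On $[b_1,b_2]$, the zero control makes the left side of (5) at most $\tfrac12(1+e^{-10/3})\|z\|^2<0.52\|z\|^2$. The interval $[b_2,T]$ has length $s\ge7/6$. On it, steer $x_1$ optimally to zero and leave $x_2$ uncontrolled. The left side of (5) is then at most

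$$\big(\sqrt2\coth(\sqrt2s)-1\big)z_1^2+\big(\tfrac18+400e^{-8s}\big)z_2^2\le0.53\|z\|^2.$$

So the unmodified penalty $Q$ is $0.47$-dominating, and Theorem 2 explains the convergence observed at small overlaps.

## 7. Conclusion and Future Work

The overlap threshold in [1] comes from the choice of terminal penalty. Dominating penalties remove it, and the sharp rate is determined by two closed-loop decay factors. The constants in Theorem 2 involve $\|A\|$ and the state dimension only through Assumption 2 and the penalties. The result is therefore uniform over spatial discretizations of a PDE for which those bounds are uniform.

Some questions remain open. Dominance is sufficient but not necessary for an individual problem, as the zero penalty of [12] shows, and we have not characterized all convergent penalties. Our analysis also assumes exact subproblem solves, linear dynamics, and no inequality constraints. Since Theorem 2 allows indefinite running costs, the subproblems of sequential quadratic programming are a natural next application.

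## Appendix A. Proof of Lemma 1

With $\tilde u=u+R^{-1}Hx$, the dynamics are $\dot x=\tilde Ax+B\tilde u$ and $g=|x|_K^2+|\tilde u|_R^2$. By Kalman's theory [17], $S\succeq0$ exists and $|z|^2_{S(t)}$ is twice the optimal cost from $(t,z)$. Testing the feedback $\tilde u=F_1x$ bounds $S$ by a constant $c_S$.

Along the optimal closed loop, (4) gives $\int_s^tg\le c_S\|x(s)\|^2$. Write

$$\dot x=(\tilde A+F_2K^{1/2})x+(B\tilde u-F_2K^{1/2}x).$$

The last term has $L^2$ norm at most a constant times $\|x(s)\|$. Variation of constants and Young's inequality yield a constant $c_0$ with

$$\|x(t)\|^2+\int_s^t\|x\|^2\le c_0\|x(s)\|^2\qquad\text{for all }s\le t.$$

Following Datko [18], we deduce that $(t-s)\|x(t)\|^2\le c_0\int_s^t\|x\|^2\le c_0^2\|x(s)\|^2$. Thus $\|\Phi(t,s)\|\le\sqrt{c_0}$ always, and $\|\Phi(t,s)\|\le e^{-1}$ when $t-s=(ec_0)^2$. Assumption 2 follows with $c_Z=e\sqrt{c_0}$ and $\rho=(ec_0)^{-2}$. ∎

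## Appendix B. Proof of Proposition 1

Let $i=r(j)$.

(a) If $b_i=T$, the optimal feedback makes the left side of (5) at most $c_S\|z\|^2$. Otherwise $b_i-b_j\ge\sigma$. The Gramian control of [1, §2] steers $z$ to zero within time $\sigma$, after which we apply zero control. Uniform controllability and bounded coefficients bound this control and its state by a constant times $\|z\|$. The left side of (5) is thus at most $c_\sigma\|z\|^2$ for a constant $c_\sigma$ independent of $M_i$. Take $\mu_0=\max\{c_S,c_\sigma\}$.

(b) Take $w=0$ in (8). The left side is at most $(\mu+c_S)c_Z^2e^{-2\rho d_1}\|z\|^2$, and $N_j\succeq(\mu-c_S)I$. Since $\delta>0$ forces $c_Z^2e^{-2\rho d_1}<1$, inequality (8) follows.

(c) Under the feedback $u=-R^{-1}(H+B^\top M)x$, we have

$$\frac d{dt}|x|_M^2+g\le-\epsilon\|x\|^2,\qquad \|x(t)\|\ge e^{-\lambda_M(t-b_j)}\|z\|.$$

Integrate over $[b_j,b_i]$, and put $s=b_i-b_j$. If $b_i<T$, then $s\ge d_1$, and (5) holds with $\delta=\epsilon(1-e^{-2\lambda_Ms})/(2\lambda_M)$. If $b_i=T$, the terminal inequality adds $\epsilon e^{-2\lambda_Ms}$, and the sum is at least $\epsilon\min\{1,1/(2\lambda_M)\}$.

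For existence, take $M=S+N$ with

$$N(t)=\Phi(T,t)^\top\Phi(T,t)+\int_t^T\Phi(t',t)^\top\Phi(t',t)\,dt'.$$

The left side of the differential inequality equals $\dot N+Z^\top N+NZ-NGN=-I-NGN$, and $N(T)=I$. The norm bound follows from Assumption 2. ∎

## Appendix C. Proof of Proposition 3

Take the knots $0,6,8,10,16$ and $\tau=3$. The windows are $[0,9]$, $[3,11]$, $[5,13]$, and $[7,16]$. Windows 2 and 3 both read from windows 1 and 4. Window 1 reads from window 3, and window 4 reads from window 2.

Let $A=H=0$, $R=I$, $B=G^{1/2}$, and $Q=Q_T=\epsilon I$, where $G(t)\succ0$ is a continuous $2\times2$ matrix. Let $P_1,\dots,P_6$ be the integrals of $G$ between consecutive points of $0,3,5,7,9,11,13$. These can be any positive definite matrices. Write $P_{i:j}=P_i+\dots+P_j$.

First take $\epsilon=0$ and $\mu=\infty$, meaning that $x(b_j)$ is prescribed when $b_j<T$. Each local error then has the form $x=c_j+(\int_0^tG)\xi_j$, with $c_1=0$ and $\xi_4=0$. Put $y=P_1\xi_1$ and $c=c_4$. The next solves on windows 2 and 3 give

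$$\xi_2=P_{2:5}^{-1}(c-y),\qquad \xi_3=P_{3:6}^{-1}(c-y-P_2P_1^{-1}y).$$

The following solves on windows 4 and 1 give

$$c^+=c-P_{4:5}\xi_2,\qquad y^+=(I+P_{2:4}P_1^{-1})^{-1}(y+P_2P_1^{-1}y+P_{3:4}\xi_3).$$

This two-step map depends continuously on $(P_1^{-1},P_2,\dots,P_6)$ near the limiting values $P_1^{-1}=P_4=0$ and

$$P_2=\begin{pmatrix}2&-4\\-4&8\end{pmatrix},\quad P_3=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad P_5=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad P_6=\begin{pmatrix}8&-4\\-4&2\end{pmatrix}.$$

At these values,

$$c^+-y^+=\Big[I-P_5(I+P_2)^{-1}-P_3(I+P_6)^{-1}\Big](c-y)=\frac1{11}\begin{pmatrix}8&-4\\-4&8\end{pmatrix}(c-y).$$

So the two-step map has the eigenvalue $12/11$. By continuity, we can fix nearby positive definite $P_1,\dots,P_6$ for which its spectral radius exceeds $1$.

Now write each right boundary condition with $b_j<T$ as a prescription of $x(b_j)-\mu^{-1}\lambda(b_j)$. The local boundary-value problems are uniquely solvable at $(\epsilon,\mu^{-1})=(0,0)$, so the iteration matrix is continuous near this point. Its spectral radius therefore exceeds $1$ for a fixed small $\epsilon>0$ and all large $\mu$.

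Since $G\succ0$, this problem satisfies the assumptions of [1] with $\sigma=2$. As $d_1=4$, Proposition 1(a) shows that the penalties are dominating for large $\mu$. ∎
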